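\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Li}{\mathit{Li}}
\newcommand{\eps}{\varepsilon}

\title{Decomposition formulas for multiple $L$-values of higher depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yamamoto's sum formula decomposes a Dirichlet series into alternating sums
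of multiple $L$-values of a prescribed depth. We extend it in two ways.
First, we give an explicit basis of all linear relations among these
alternating sums; Yamamoto's formulas are its members of depth one.
Second, we prove that every multiple $L$-value of weight $k$ and depth $d$
decomposes into multiple $L$-values of depth exactly $n$ whenever
$d\leq n\leq\lceil k/3\rceil$. In particular, in this range the multiple
zeta values of depth $n$ span all those of smaller depth.
\end{abstract}

\maketitle

\section{Introduction}
An index is a tuple $\bk=(k_1,\ldots,k_n)$ of elements of
$\N=\{1,2,\ldots\}$. It has weight $k_1+\cdots+k_n$ and depth $n$, and it is
admissible if $k_n\geq 2$. An admissible index, a function $f\colon\N\to\C$
and a nonempty set $J\subset\{1,\ldots,n\}$ define the multiple $L$-value
\[L(\bk,f,J)=\sum_{m_1,\ldots,m_n=1}^\infty
\frac{f\bigl(\sum_{j\in J}m_j\bigr)}
{m_1^{k_1}(m_1+m_2)^{k_2}\cdots(m_1+\cdots+m_n)^{k_n}}.\]
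For $f=1$ this is the multiple zeta value $\zeta(\bk)$.
Identities involving $f$ are asserted whenever the series in them converge
absolutely, as they do if $f(m)=O(m^{\theta})$ with $\theta<1$.

By the sum formula of Granville \cite{G} and Zagier, the multiple zeta values
of weight $k$ and depth $n<k$ add up to $\zeta(k)$.
Essouabri, Matsumoto and Tsumura \cite{EMT} conjectured an analogue for
arbitrary $f$, and Yamamoto \cite{Y1} proved it.
Let $r(\bk)$ be the least $r$ with $k_r\geq 2$, and form the alternating sum
\[L(\bk,f)=\sum_{\emptyset\ne J\subset\{1,\ldots,r(\bk)\}}
(-1)^{\lvert J\rvert-1}L(\bk,f,J).\]
Then \cite[Theorem 1.1]{Y1} reads
\begin{equation}\label{eq:Yamamoto}
\sum_{\substack{\bk\text{ admissible}\\ \text{weight }k,\text{ depth }n}}
L(\bk,f)=\sum_{m=1}^\infty\frac{f(m)}{m^k}\qquad(k>n\geq 1).
\end{equation}
Two questions remain. Which other relations do the sums $L(\bk,f)$ satisfy?
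And does a value of depth $d>1$ also decompose into values of a prescribed
larger depth $n$? We answer the first completely, and the second for
$n\leq\lceil k/3\rceil$.

We identify $\bk$ with the word $yx^{k_1-1}\cdots yx^{k_n-1}$.
The dual $\bk^\dagger$ of an admissible index is obtained by reversing the
word and exchanging $x$ and $y$. Below, $\be$ runs over the tuples of
non-negative integers of the appropriate length with sum $\lvert\be\rvert=e$.

\begin{thm}\label{thm:relations}
\textup{(1)} For every admissible index $\bk$ with $k_1\geq 2$ and every
$e\in\N$,
\begin{equation}\label{eq:Ohno}
\sum_{\lvert\be\rvert=e}L\bigl((\bk^\dagger+\be)^\dagger,f\bigr)
=\sum_{\lvert\be\rvert=e}L(\bk+\be,f).
\end{equation}

\textup{(2)} The relations \eqref{eq:Ohno} form a basis of the space of all
$\C$-linear relations among the sums $L(\bk,f)$ that hold for every Dirichlet
character $f$. There are exactly $2^{k-3}$ of them in weight $k\geq 3$.
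\end{thm}

The formula \eqref{eq:Yamamoto} is the case $\bk=(k-n+1)$, $e=n-1$.
The first further case is $\bk=(2,2)$, $e=1$:
\[L((1,2,2),f)+L((2,1,2),f)=L((3,2),f)+L((2,3),f).\]
We can also split the sum in \eqref{eq:Yamamoto} according to the height of
$\bk$, which is the number of its entries greater than $1$.

\begin{cor}\label{cor:height}
Write $k,n,s$ for the weight, depth and height of $\bk$.
As formal power series in $\alpha,\beta,\gamma$,
\begin{multline*}
\sum_{\bk\text{ \textup{admissible}}}L(\bk,f)\,
\alpha^{k-n-s}\beta^{n-s}\gamma^{s-1}\\
=\sum_{m=1}^\infty\frac{f(m)}{(m-\alpha)(m-\beta)}
\prod_{j>m}\biggl(1+\frac{\gamma-\alpha\beta}{(j-\alpha)(j-\beta)}\biggr).
\end{multline*}
\end{cor}

Setting $\gamma=\alpha\beta$ gives \eqref{eq:Yamamoto} again. For $f=1$ the
right-hand side telescopes to the formula of Ohno and Zagier \cite{OZ}.

\bigbreak

The alternating sums do not suffice for the second question
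(Remark \ref{rem:unique}). Once all sets $J$ are allowed, we obtain our main
theorem.

\begin{thm}\label{thm:main}
Let $1\leq d\leq n\leq\lceil k/3\rceil$. For every admissible index $\bk$ of
weight $k$ and depth $d$, and every nonempty $J\subset\{1,\ldots,d\}$, there
are rational numbers $c(\bl,J')$, independent of $f$, such that
\[L(\bk,f,J)=
\sum_{\substack{\bl\text{ \textup{admissible}}\\
\text{\textup{weight} }k,\text{ \textup{depth} }n}}\
\sum_{\emptyset\ne J'\subset\{1,\ldots,n\}}c(\bl,J')\,L(\bl,f,J').\]
\end{thm}

Let $\cZ_{k,n}$ be the $\Q$-span of the multiple zeta values of weight $k$
and depth exactly $n$. The sum formula gives $\cZ_{k,1}\subset\cZ_{k,n}$.
Taking $f=1$ above gives the following.

\begin{cor}\label{cor:MZV}
For every $k\geq 2$ we have
$\cZ_{k,1}\subset\cZ_{k,2}\subset\cdots\subset\cZ_{k,\lceil k/3\rceil}$.
\end{cor}

The Broadhurst--Kreimer conjecture \cite{BK} predicts that the depths up to
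$(k+1)/3$ span all multiple zeta values of weight $k$. So Corollary
\ref{cor:MZV} covers every step at which the depth filtration is expected to
grow. Still, in view of the duality $\cZ_{k,n}=\cZ_{k,k-n}$, the natural range
for Theorem \ref{thm:main} would be $d\leq n\leq k-d$. For $d=1$ this whole
range is given by \eqref{eq:Yamamoto}. For $d\geq 2$ we do not settle the
range $\lceil k/3\rceil<n\leq k-d$, and we have no closed formula for the
coefficients $c(\bl,J')$.

\smallskip

For $f=1$, \eqref{eq:Ohno} is Ohno's relation \cite{O}, in the form that
Ihara, Kaneko and Zagier \cite{IKZ} connected with the derivation relations.
Derivation relations for multiple $L$-values are due to Arakawa and Kaneko
\cite{AK} and were extended in \cite{KT}. An Ohno relation for multiple
polylogarithms is due to Kawamura, Maesaka and Seki \cite{KMS}.
Part (1) of Theorem \ref{thm:relations} belongs to this circle of results.
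What is new is that the relations close up on the sums $L(\bk,f)$ and are
complete for them. A completeness theorem for a different deformation of
multiple zeta values is proved in \cite{HMO}. Other sum formulas with a
variable are found in \cite{HIST,MT}. We know of no earlier result that
decomposes an arbitrary value as Theorem \ref{thm:main} does, even for $f=1$.

\bigbreak

The core of Theorem \ref{thm:main} is a statement about finite sums.
For an index $\bk$ of depth $n$ and $1\leq r\leq n$, put
\[H_m(\bk,r)=\sum_{0<M_1<\cdots<M_r=m\geq M_{r+1}\geq\cdots\geq M_n>0}
\frac{1}{M_1^{k_1}\cdots M_n^{k_n}}.\]
Let $\cH_{k,n}$ be the $\Q$-span of the sequences $(H_m(\bk,r))_{m\in\N}$
for which $\bk$ has weight $k$ and depth $n$, and $k_r\geq 2$.

\begin{prop}\label{prop:finite}
If $d\geq 1$ and $k>3d$, then $\cH_{k,d}\subset\cH_{k,d+1}$.
\end{prop}

The proofs are arranged in four steps:
\begin{enumerate}
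\item[(i)] Express the coefficient of $f(m)$ in $L(\bk,f)$ by a beta integral,
and deduce Theorem \ref{thm:relations} and Corollary \ref{cor:height}.
\item[(ii)] Show that two kinds of elements span a certain space of
polynomials (Proposition \ref{prop:span}).
\item[(iii)] Raise the depth of the finite sums attached to each kind, which
gives Proposition \ref{prop:finite}.
\item[(iv)] Pass from the finite sums to all multiple $L$-values. Here we use
the integral-series identity of Kaneko and Yamamoto \cite{KY} and the
differential formula of Hirose, Iwaki, Sato and Tasaka \cite{HIST}.
\end{enumerate}

\section{First step}
For $0\leq t\leq 1$, we let the letters $x,y,z$ stand for the forms
\[x=\frac{dv}{v},\qquad y=\frac{dv}{1-v},\qquad z=\frac{t\,dv}{1-tv}.\]
In the iterated integral of a word, the variables increase from left to right.
The weight of a word is its length, and its depth is the number of letters
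other than $x$. A word is admissible if it begins with $y$ or $z$ and ends
with $x$. We write $I(w)=\int_0^1w$. Expanding the forms in series, we get
\begin{equation}\label{eq:integral}
I(a_1x^{k_1-1}\cdots a_nx^{k_n-1})=L(\bk,f,J),\qquad
f(m)=t^m,\quad J=\{j\mid a_j=z\},
\end{equation}
for admissible $\bk$ and $a_j\in\{y,z\}$. If $J$ is empty, the integral is
$\zeta(\bk)$.

Let $S_m(\bk)$ be the value of $L(\bk,f)$ at the indicator function of
$\{m\}$, so that $L(\bk,f)=\sum_mS_m(\bk)f(m)$. All maps on words are extended
linearly, and coefficientwise to power series in a formal variable $\beta$.
As in \cite{IKZ}, define automorphisms $\sigma=\sum_e\beta^e\sigma_e$ and
$\bar\sigma=\sum_e\beta^e\bar\sigma_e$ of $\Q\langle x,y\rangle[[\beta]]$ by
\[\sigma(x)=x,\quad\sigma(y)=y\frac{1}{1-\beta x},\qquad
\bar\sigma(x)=\frac{1}{1-\beta y}x,\quad\bar\sigma(y)=y.\]
Then \eqref{eq:Ohno} amounts to $S_m(\bar\sigma_e(\bk))=S_m(\sigma_e(\bk))$
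for all $m$.

Let $w$ be a word in $x,y$ which is empty or ends with $x$. Put
$[w](v)=\int_v^1w$ and
\[T_m(w)=\frac{(1-\beta)_m}{(m-1)!}\int_0^1v^{m-1}(1-v)^{-\beta}[w](v)\,dv,\]
where $(a)_m=a(a+1)\cdots(a+m-1)$. The function $[w]$ grows at most like a
power of $\lvert\log v\rvert$ at $0$, and it is $O(1-v)$ at $1$ if $w$ is
nonempty. Hence the integrations by parts below have no boundary terms.

\begin{lem}\label{lem:beta}
We have $T_m(1)=1$ and
\begin{gather}
\sum_{r=1}^\infty\beta^{r-1}S_m(y^rxw)=\frac{T_m(w)}{m(m-\beta)},
\label{eq:ST}\\
T_m(\bar\sigma(x)w)=\frac{T_m(w)}{m},\qquad
T_m(yw)=\sum_{j>m}\frac{T_j(w)}{j-\beta},\label{eq:Trec}
\end{gather}
where $w$ is nonempty in the last formula.
\end{lem}
\begin{proof}
The value $T_m(1)=1$ is Euler's beta integral. For $\bk=y^rxw$ we have
$r(\bk)=r$, so \eqref{eq:integral} gives
$\sum_mS_m(\bk)t^m=I\bigl((y^r-(y-z)^r)xw\bigr)$. Now \eqref{eq:ST} follows
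from
\[\sum_{r=1}^\infty\beta^r\int_0^v\bigl(y^r-(y-z)^r\bigr)
=\frac{1-(1-tv)^\beta}{(1-v)^{\beta}}
=\frac{\beta}{(1-v)^{\beta}}\sum_{m=1}^\infty\frac{(1-\beta)_{m-1}}{m!}t^mv^m.\]

The derivative of $(1-v)^{-\beta}[\bar\sigma(x)w](v)$ is
$-(1-v)^{-\beta}[w](v)/v$. Integration by parts gives the first formula of
\eqref{eq:Trec}. For the second, integrate
\[\frac{d}{dv}\bigl(v^m(1-v)^{1-\beta}\bigr)
=\bigl(mv^{m-1}-(m+1-\beta)v^m\bigr)(1-v)^{-\beta}\]
against $[yw]$, and multiply by $(1-\beta)_m/m!$. This gives
\[T_m(yw)-T_{m+1}(yw)=\frac{T_{m+1}(w)}{m+1-\beta}.\]
Since $[yw]=O(1-v)$ at $1$, each coefficient of $T_m(yw)$ is
$O(m^{-1}\log^Nm)$ for some $N$ as $m\to\infty$. Summing the differences
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relations} (1) and Corollary
\ref{cor:height}]
An admissible index of depth $d$ with $k_1\geq 2$ has the form $\bk=yxw$, and
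$\bar\sigma(\bk)=\sum_{r\geq1}\beta^{r-1}y^rx\,\bar\sigma(w)$.
Apply \eqref{eq:ST}, and then \eqref{eq:Trec} to each letter of $w$. We obtain
\begin{equation}\label{eq:Sbar}
S_m(\bar\sigma(\bk))=\sum_{m=M_1<\cdots<M_d}\
\prod_{i=1}^d\frac{1}{M_i^{k_i-1}(M_i-\beta)}.
\end{equation}
The right-hand side is $S_m(\sigma(\bk))$, because $r(\bk+\be)=1$ for all
$\be$. This proves \eqref{eq:Ohno}.

Cut each admissible word in $x,y$ into blocks $y^px^q$. Using
$x=(1-\beta y)\bar\sigma(x)$, we find
\begin{align*}
\sum_{\bk}\alpha^{k-n-s}\beta^{n-s}\gamma^{s-1}\,\bk
&=y\bar\sigma(x)\bigl(1-\alpha x-\gamma y\bar\sigma(x)\bigr)^{-1}\\
&=\bar\sigma\Bigl(yx\bigl(1-\alpha x-(\gamma-\alpha\beta)yx\bigr)^{-1}\Bigr).
\end{align*}
The last argument of $\bar\sigma$ is the sum of
$\alpha^{k_1+\cdots+k_d-2d}(\gamma-\alpha\beta)^{d-1}(k_1,\ldots,k_d)$ over
$d\geq1$ and $k_1,\ldots,k_d\geq 2$. Hence \eqref{eq:Sbar} gives the corollary.
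\end{proof}

For part (2) we need an independence statement of a well-known type.

\begin{lem}\label{lem:independent}
The sequences $(S_m(\bk))_{m\in\N}$, for admissible $\bk$ with $k_1\geq 2$,
are linearly independent over $\C$.
\end{lem}
\begin{proof}
For $\bl=(l_1,\ldots,l_s)$ admissible or empty, put
$Z_\bl(m)=\sum_{m<M_1<\cdots<M_s}\prod_iM_i^{-l_i}$.
When $k_1\geq2$ we have $S_m(\bk)=m^{-k_1}Z_{(k_2,\ldots,k_d)}(m)$. So it is
enough to exclude a nontrivial relation $\sum_\bl R_\bl(m)Z_\bl(m)=0$, valid
for large $m$, with rational functions $R_\bl$.

Take such a relation in which the largest depth $s$ is minimal and, subject to
this, the number of terms of depth $s$ is minimal. Then $s\geq 1$, and we may
assume that one coefficient of depth $s$ equals $1$. Subtract the relation at
$m$ from that at $m-1$, using
\[Z_{(l,\bl')}(m-1)=Z_{(l,\bl')}(m)+m^{-l}Z_{\bl'}(m).\]
By minimality the resulting relation is trivial. Hence the $R_\bl$ of depth
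$s$ are constants, and for each $\bl'$ of depth $s-1$,
\[R_{\bl'}(m)-R_{\bl'}(m-1)=\sum_lR_{(l,\bl')}\,m^{-l}.\]
The left-hand side has either no integer pole or at least two. Thus every
$R_{(l,\bl')}$ is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relations} (2)]
Let $W$ be a linear combination of admissible indices such that
$\sum_mS_m(W)\chi(m)=0$ for all Dirichlet characters $\chi$. By orthogonality,
the sum of $S_m(W)$ over $m\equiv m_0\pmod p$ vanishes for every prime
$p>m_0$. Since $\sum_m\lvert S_m(W)\rvert<\infty$, letting $p\to\infty$ gives
$S_{m_0}(W)=0$. So the space in question is the common kernel of the maps
$S_m$.

If $k_1\geq 2$, the element $\bar\sigma_e(\bk)-\sigma_e(\bk)$ equals $y^e\bk$
plus a combination of words with a shorter initial run of $y$'s. Each
admissible index with first entry $1$ is $y^e\bk$ for exactly one such pair
$(\bk,e)$, and there are $2^{k-3}$ of these indices in weight $k$. Therefore
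the elements $\bar\sigma_e(\bk)-\sigma_e(\bk)$ are linearly independent, and
modulo them every admissible index is a combination of indices with first
entry at least $2$. By Lemma \ref{lem:independent} they span the kernel.
\end{proof}

\begin{rem}\label{rem:unique}
The condition $k_1\geq 2$ cannot be dropped. Indeed, \eqref{eq:Ohno} for
$\bk=(1,3)$, $e=1$, together with \eqref{eq:Yamamoto}, would give
$L((3,2),f)=L((2,1,2),f)$, against Lemma \ref{lem:independent}.

Moreover, \eqref{eq:Yamamoto} is the only way to write a single value
$L(\bk,f)$, with $k_1\geq2$ and depth $d$, as a combination of sums $L(\bl,f)$
of one depth $n>d$ for all $f$. To see this, expand such a relation in the
basis $\bar\sigma_e(w)-\sigma_e(w)$. The words beginning with $yy$ show that
only indices $w$ of depth $n-e$ occur. Encode indices of depth $d'$ by
monomials in $d'$ variables. Then $\sigma_e$ is multiplication by the complete
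symmetric polynomial $h_e$. Comparing the parts of depth less than $n$, we see
that only $e=n-d$ occurs and that $h_{n-d}$ divides a monomial in $d$
variables. This forces $d=1$, and the relation is \eqref{eq:Yamamoto}.
\end{rem}

\section{Second step}
We work in the algebra $\Q\langle x,y,\eps\rangle/(x\eps-\eps x)$.
The letter $\eps$ will mark the position $r$ in $H_m(\bk,r)$.
Let $V_d$ be the span of the words with one letter $\eps$ and $d-1$ letters
$y$, and put $V_0=0$. Degree means degree in $x$, and $V_{d,N}$ is the
homogeneous part of $V_d$ of degree $N$.

The letters $y$ cut a word of $V_d$ into $d$ gaps. Let $u_i$ act by inserting
$x$ in the $i$-th gap. Then $V_d$ is a free $\Q[u_1,\ldots,u_d]$-module with
basis $\eps_r=y^{r-1}\eps y^{d-r}$ ($1\leq r\leq d$). On each $V_d$, we write
$e_i$ for multiplication by the $i$-th elementary symmetric polynomial of
$u_1,\ldots,u_d$; thus $e_0=1$ and $e_i=0$ for $i>d$. We write $\vartheta$ for
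the Euler operator $\sum_iu_i\,\partial/\partial u_i$.

For $j\geq1$, let $F_j$ be the derivation with $F_j(y)=x^j$ and
$F_j(x)=F_j(\eps)=0$. These derivations commute and map $V_d$ to $V_{d-1}$.
Explicitly,
\begin{equation}\label{eq:F}
F_j(g\,\eps_r)=\sum_{i=1}^{d-1}u_i^j\,
g(u_1,\ldots,u_i,u_i,\ldots,u_{d-1})\,\eps_{r_i},
\end{equation}
where $r_i=r-1$ for $i<r$ and $r_i=r$ for $i\geq r$. From this we read off
\begin{equation}\label{eq:commute}
F_je_i=e_iF_j+e_{i-1}F_{j+1}\quad(i\geq1),\qquad
\vartheta F_j=F_j(\vartheta+j).
\end{equation}

For $\lambda\in\{0,1\}$, we call the elements
\[u_d^{\eta_d}\prod_{i=1}^{d-1}(u_i-u_{i+1})^{\eta_i}
\prod_{i=1}^d(u_i^2-\lambda u_i)^{\nu_i}\,\eps_r
\qquad(\eta_i\in\{0,1\},\ \nu_i\geq 0)\]
of $V_d$ \emph{$\lambda$-basic}. Such an element has degree
$\sum_i(2\nu_i+\eta_i)$, although it need not be homogeneous when $\lambda=1$.

\begin{lem}\label{lem:basic}
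\begin{enumerate}
\item The $\lambda$-basic elements of degree at most $N$ form a basis of
$V_{d,0}\oplus\cdots\oplus V_{d,N}$.
\item The map $F_2-\lambda F_1$ sends a $\lambda$-basic element of degree $N$
to a sum of $\lambda$-basic elements of degree $N+2$.
\item A $\lambda$-basic element with $\sum_i\nu_i>\#\{i<d\mid\eta_i=0\}$ lies
in $(F_2-\lambda F_1)V_{d+1}$.
\item For $j=1,2$ and $N\geq jd$, we have $V_{d,N}=F_jV_{d+1,N-j}$.
\end{enumerate}
\end{lem}
\begin{proof}
In the graded lexicographic order, the leading term of the element above is
$\prod_iu_i^{2\nu_i+\eta_i}\eps_r$. This proves (1).

Put $X=x^2-\lambda x$ and $C=xy-yx$. The $\lambda$-basic elements are exactly
the words in $X,y,C,\eps$ with one letter $\eps$, followed by $1$ or by $x$.
There are $\sum_i\nu_i$ letters $X$ and $\#\{i<d\mid\eta_i=0\}$ letters $y$.
The derivation $F_2-\lambda F_1$ sends $y$ to $X$ and kills $x,X,C,\eps$.
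This proves (2).

On the free algebra generated by four symbols $X,y,C,\eps$, the derivations
$y\mapsto X$ and $X\mapsto y$ generate an action of $\mathfrak{sl}_2$ that
preserves the length of words. In a finite-dimensional representation of
$\mathfrak{sl}_2$, a vector of positive weight lies in the image of the
raising operator. So a word with more letters $X$ than $y$ lies in the image
of $y\mapsto X$. Mapping to our algebra gives (3).

The same argument with the symbols $x,y,\eps$ gives (4) for $j=1$.
For $j=2$, take a $0$-basic element of degree $N\geq 2d$ with $p$ letters $X$,
$q$ letters $y$ and $s$ letters $C$. Then $q+s=d-1$ and
$2p+s+1\geq N\geq 2q+2s+2$. Hence $p>q$, and (3) applies.
\end{proof}

\begin{prop}\label{prop:span}
If $D\geq 2d$, then
\[V_{d,D}=(V_{d,D}\cap\ker F_1)+\sum_{i=1}^de_iV_{d,D-i}.\]
\end{prop}
\begin{proof}
For $d=1$ we have $F_1V_1=0$, so let $d\geq 2$. Let $\psi$ be a linear form on
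$V_{d,D}$ that kills the right-hand side. We show that $\psi$ depends only on
jets at the vertices of the cube $\{0,1\}^d$. Then we divide by $e_1$, which
is nonzero at every vertex except the origin, and conclude that $\psi=0$.
Put
\[G=F_2-F_1,\qquad G'=F_3-F_2.\]

Since $\psi$ kills $\ker F_1$, we have $\psi=\varphi\circ F_1$ for a linear
form $\varphi$ on $V_{d-1,D+1}$. Define a linear form $\Lambda$ on $V_{d-1}$ by
\[\Lambda(v)=(-1)^i\varphi(e_iv)\qquad
(v\in V_{d-1,D+1-i},\ 0\leq i\leq D+1),\]
and by $\Lambda(v)=0$ for the $1$-basic elements $v$ of degree greater than
$D+1$. This is well defined by Lemma \ref{lem:basic} (1). We claim that
\begin{equation}\label{eq:LambdaG}
\Lambda\circ G=0\quad\text{on }V_d.
\end{equation}
For $v\in V_{d,D-i}$ with $i\geq 1$, \eqref{eq:commute} gives
\[\Lambda(Gv)=(-1)^{i-1}\varphi(e_{i-1}F_2v+e_iF_1v)=(-1)^{i-1}\psi(e_iv)=0.\]
For a $1$-basic element $v$ of degree at least $D$, we have $\Lambda(Gv)=0$ by
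Lemma \ref{lem:basic} (2). This proves \eqref{eq:LambdaG}.

Call an element of $V_d$, or of $V_{d-1}$, \emph{flat} if its polynomial
components vanish to order at least $d-1$ at every point of $\{0,1\}^d$, or of
$\{0,1\}^{d-1}$, respectively. By \eqref{eq:F}, each $F_j$ sends flat elements
of $V_d$ to flat elements of $V_{d-1}$. The ideal
$\mathfrak a=(u_i^2-u_i\mid 1\leq i\leq d-1)$ is the product of the maximal
ideals of the points of $\{0,1\}^{d-1}$. Hence the flat elements of $V_{d-1}$
form the submodule $\mathfrak a^{d-1}V_{d-1}$, which is spanned by the
$1$-basic elements with $\sum_i\nu_i\geq d-1$. These lie in $GV_d$ by
Lemma \ref{lem:basic} (3). Thus
\begin{equation}\label{eq:flat}
\Lambda\text{ kills all flat elements of }V_{d-1}.
\end{equation}

Next consider the operator
\[T=F_1e_1+G'(\vartheta-D+1),\]
and the linear form $\Gamma=\Lambda\circ T$ on $V_d$. By \eqref{eq:commute} we
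have $e_1G=Ge_1-G'$ and $\vartheta G=G(\vartheta+2)+F_1$. In the product $TG$
the terms $-F_1G'$ and $G'F_1$ cancel, so that
\[TG=G\bigl(F_1e_1+G'(\vartheta-D+3)\bigr).\]
By \eqref{eq:LambdaG}, it follows that $\Gamma\circ F_2=\Gamma\circ F_1$ on
$V_{d+1}$.

For $v\in V_{d,D-1}$ we have $\Gamma(v)=\psi(e_1v)=0$. If $v\in V_{d,N}$ with
$N\geq D\geq 2d$, then $v=F_2v'$ with $v'\in V_{d+1,N-2}$ by Lemma
\ref{lem:basic} (4). So $\Gamma(v)=\Gamma(F_1v')$, where
$F_1v'\in V_{d,N-1}$. By induction on $N$,
\begin{equation}\label{eq:Gamma}
\Gamma(V_{d,N})=0\qquad\text{for all }N\geq D-1.
\end{equation}

Finally, let $h\in V_{d,D}$. By the Chinese remainder theorem there is
$q\in V_d$ such that $q$ vanishes to order at least $D$ at the origin, and
$q-h/e_1$ vanishes to order at least $D$ at the other points of $\{0,1\}^d$.
Then $\Gamma(q)=0$ by \eqref{eq:Gamma}. The element $e_1q-h$ is flat. So is
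$(\vartheta-D+1)q$, because $h/e_1$ is homogeneous of degree $D-1$ and
$\vartheta$ lowers orders of vanishing by at most one. Hence $Tq-F_1h$ is
flat, and \eqref{eq:flat} gives
\[\psi(h)=\Lambda(F_1h)=\Lambda(Tq)=\Gamma(q)=0.\qedhere\]
\end{proof}

\section{Third step}
Define a linear map $\kappa=(\kappa_m)_{m\in\N}$ from $\bigoplus_dV_d$ to
sequences by
\begin{equation}\label{eq:kappa}
\kappa_m(g\,\eps_r)=\frac{(-1)^{d-r}}{m}
\sum_{0<M_1<\cdots<M_r=m\geq M_{r+1}\geq\cdots\geq M_d>0}
\frac{g(1/M_1,\ldots,1/M_d)}{M_1\cdots M_d}
\end{equation}
for $g\,\eps_r\in V_d$. Then $\kappa(V_{d,k-d-1})=\cH_{k,d}$.
Put $p_a=u_1^a+\cdots+u_d^a$.

\begin{lem}\label{lem:raise}
Let $D\geq d$ and $v\in V_{d,D}$. Then $\kappa(v)\in\kappa(V_{d+1,D-1})$ in
each of the following cases:
\begin{enumerate}
\item $v\in p_aV_{d,D-a}$ for some $a\geq 1$;
\item $F_1v=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume $v=p_ag\,\eps_r$. Fix $M_1,\ldots,M_d$ as in
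\eqref{eq:kappa}, and insert a new variable $M$, with the factor $M^{-a}$, at
each of the $d+1$ places in the chain of inequalities. The places to the left
of $M_r$ contribute
\[\sum_{M=1}^mM^{-a}-\sum_{i\leq r}M_i^{-a}.\]
The places to the right of $M_r$ contribute
\[\sum_{M=1}^mM^{-a}+\sum_{i>r}M_i^{-a}.\]
The difference of the two is $\sum_{i=1}^dM_i^{-a}$. After summing over
$M_1,\ldots,M_d$, this expresses $\kappa(v)$ as a signed sum of $d+1$ elements
of $\kappa(V_{d+1,D-1})$.

(2) The automorphism $\exp(F_1)$ replaces each $y$ by $y+x$. In
\eqref{eq:kappa}, replacing the $i$-th letter $y$ by $x$ turns the inequality
between $M_i$ and $M_{i+1}$ into an equality, and changes the sign exactly
when $i\geq r$. Hence, for $g\,\eps_r\in V_{d+1}$, the value
$\kappa_m(\exp(F_1)(g\,\eps_r))$ is given by the same expression as
$\kappa_m(g\,\eps_r)$, but summed over
\[0<M_1\leq\cdots\leq M_r=m>M_{r+1}>\cdots>M_{d+1}>0.\]
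Read from right to left, this chain again has the shape in \eqref{eq:kappa}.
Thus
\[\kappa\bigl(\exp(F_1)V_{d+1,D-1}\bigr)\subset\kappa(V_{d+1,D-1}).\]
By Lemma \ref{lem:basic} (4), we have $v=F_1v'$ with $v'\in V_{d+1,D-1}$.
Since $F_1v=0$, we get $v=\exp(F_1)v'-v'$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Put $D=k-d-1$, so that $D\geq 2d$. By Newton's identities, $e_1,\ldots,e_d$
lie in the ideal generated by $p_1,\ldots,p_d$. So Proposition \ref{prop:span}
shows that the elements in Lemma \ref{lem:raise} span $V_{d,D}$. Hence
$\cH_{k,d}=\kappa(V_{d,D})\subset\kappa(V_{d+1,D-1})=\cH_{k,d+1}$.
\end{proof}

\begin{rem}
The ideal $(p_1,\ldots,p_d)$ contains all forms of degree $D$ only when
$D>\binom d2$. So part (1) of Lemma \ref{lem:raise} alone reaches only depths
of order $\sqrt{2k}$. The linear range comes from combining the two parts.
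\end{rem}

\section{Fourth step}
Let $\cL_{k,n}$ be the $\Q$-span of the functions $I(w)$ of $t\in[0,1]$, where
$w$ runs over the admissible words in $x,y,z$ of weight $k$ and depth $n$.
It contains $\cZ_{k,n}$, and its values at $t=1$ lie in $\cZ_{k,n}$.
The shuffle product gives
\begin{equation}\label{eq:shuffle}
\cL_{k',n'}\,\cL_{k'',n''}\subset\cL_{k'+k'',n'+n''}.
\end{equation}
We shall prove that
\begin{equation}\label{eq:goal}
\cL_{k,d}\subset\cL_{k,n}\qquad(1\leq d\leq n\leq\lceil k/3\rceil).
\end{equation}
By \eqref{eq:integral}, Theorem \ref{thm:main} follows from this: compare the
coefficients of $t^m$ for $m\geq 1$, multiply by $f(m)$, and sum over $m$.

The next lemma is the integral-series identity of \cite{KY}, which builds on
\cite{Y2}, with the parameter $t$ inserted.

\begin{lem}\label{lem:KY}
If $(h_m)\in\cH_{k,n}$, then $\sum_mh_mt^m\in\cL_{k,n}$.
\end{lem}
\begin{proof}
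Let $h_m=H_m(\bk,r)$ with $k_r\geq 2$, and put
\[a_1\cdots a_k=zx^{k_1-1}\cdots zx^{k_r-1}\,yx^{k_{r+1}-1}\cdots yx^{k_n-1}.\]
Integrate $a_1(v_1)\cdots a_k(v_k)$ over the part of $(0,1)^k$ on which, for
$2\leq i\leq k$, we have $v_i<v_{i-1}$ if $a_i=y$ and $v_i>v_{i-1}$ otherwise.
For $i=k_1+\cdots+k_r$, integrating out $v_1,\ldots,v_{i-1}$ leaves
\[\sum_{0<M_1<\cdots<M_r}\frac{t^{M_r}}{M_1^{k_1}\cdots M_r^{k_r}}\,
d(v_i^{M_r}).\]
The remaining variables are integrated in order by
\[\frac{dv'}{1-v'}\int_{v'}^1d(v^M)=\sum_{M'=1}^M\frac{d(v'^{M'})}{M'},\qquad
\frac{dv'}{v'}\int_0^{v'}d(v^M)=\frac{d(v'^M)}{M}.\]
All terms are non-negative, so the integral equals $\sum_mh_mt^m$.

On the other hand, split the domain according to the total order of the $v_i$.
A variable carrying $x$ is larger than its predecessor. A variable carrying
$y$ is smaller than its predecessor. A variable carrying $z$ is smaller than
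its successor, because $k_r\geq 2$. Hence each piece is $I(w)$ for an
admissible word $w$ of weight $k$ and depth $n$.
\end{proof}

For an index $\bb=(b_1,\ldots,b_s)$, put
$\Li_\bb(t)=\sum_{0<M_1<\cdots<M_s}t^{M_s}\prod_iM_i^{-b_i}$.
For the empty index, put $\Li_\emptyset=\zeta(\emptyset)=1$.

\begin{lem}\label{lem:products}
Let $1\leq n\leq\lceil k/3\rceil$. Let $\ba,\bb$ be admissible or empty, with
total weight $k$ and total depth at most $n$. Then
$\zeta(\ba)\Li_\bb\in\cL_{k,n}$.
\end{lem}
\begin{proof}
If $\ba$ is empty and $\bb$ has depth $s$, then
$\Li_\bb(t)=\sum_mH_m(\bb,s)t^m$. The claim follows from Proposition
\ref{prop:finite}, applied $n-s$ times, and Lemma \ref{lem:KY}. Setting $t=1$
gives the case in which $\bb$ is empty.

Otherwise, let $\ba,\bb$ have weights $k',k''$ and depths $d',d''$. Since
$d'+d''\leq n\leq\lceil k'/3\rceil+\lceil k''/3\rceil$, we can write
$n=n'+n''$ with
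\[d'\leq n'\leq\max(d',\lceil k'/3\rceil),\qquad
d''\leq n''\leq\max(d'',\lceil k''/3\rceil).\]
Then $\zeta(\ba)\in\cL_{k',n'}$ and $\Li_\bb\in\cL_{k'',n''}$, either by
\eqref{eq:integral} or by the cases just treated. Now use \eqref{eq:shuffle}.
\end{proof}

To reach arbitrary sets $J$, we differentiate in $t$. Call a word convergent
if it neither begins with $x$ nor ends with $y$; the empty word is included.
For such a word $w=a_1\cdots a_k$, the function $I(w)$ is holomorphic on
$\lvert t\rvert<1$. Let $w_i$ be $w$ with $a_i$ deleted, and put $a_0=x$,
$a_{k+1}=y$. Let $\tau_i=1$ if $\{a_i,a_{i+1}\}=\{y,z\}$, and $\tau_i=0$
otherwise. The differential formula \cite[Theorem 2.1]{HIST}, whose variable
is our $1/t$, says that
\begin{equation}\label{eq:diff}
\frac{d}{dt}I(w)=\frac{I(\delta_0w)}{t}+\frac{I(\delta_1w)}{1-t},\qquad
\delta_1w=\sum_{i=1}^k(\tau_i-\tau_{i-1})w_i,
\end{equation}
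for $0<t<1$. Here both $\delta_0w$ and $\delta_1w$ are integral linear
combinations of convergent words among the $w_i$. We need nothing more about
$\delta_0$. Note that $\delta_1$ lowers the depth by one.

\begin{lem}\label{lem:structure}
Let $W$ be a $\Q$-linear combination of convergent words of weight $k$ and
depth at most $n$. Then $I(W)$ is a $\Q$-linear combination of products
$\zeta(\ba)\Li_\bb$ of total weight $k$ and total depth at most $n$, with
$\ba$ admissible or empty. If $I(\delta_1W)=0$, then $\bb$ can also be taken
admissible or empty.
\end{lem}
\begin{proof}
The case $k=0$ is clear. For $k>0$, expand $I(\delta_0W)$ and $I(\delta_1W)$
by induction, with total depths at most $n$ and $n-1$ respectively.
Since $I(W)$ is holomorphic at $0$, the function $I(\delta_0W)$ vanishes
there. So the terms with empty $\bb$ can be omitted from its expansion.
Now integrate \eqref{eq:diff} from $0$. The form $dt/t$ adds $1$ to the last
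entry of $\bb$, which makes it admissible. The form $dt/(1-t)$ appends an
entry $1$. The constant term comes from the words without $z$, and is a
combination of multiple zeta values of weight $k$ and depth at most $n$.
Both assertions follow.
\end{proof}

Let $w^\circ$ be the word obtained from $w$ by replacing every $z$ by $y$.

\begin{lem}\label{lem:delta}
Let $w$ be an admissible word of weight $k$ and depth $n$.
\begin{enumerate}
\item The element $\delta_1w$ is a combination of admissible words, and
$I(\delta_1w)$ vanishes at $t=1$. If $n=1$, then $\delta_1w=0$.
\item We have $w-w^\circ=\delta_1W$ for a $\Q$-linear combination $W$ of
admissible words of weight $k+1$ and depth $n+1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $A$ be the span of the nonempty words in $y,z$. Define $\rho\colon A\to A$
by $\rho(y)=\rho(z)=0$ and
\[\rho(a_1\cdots a_r)=a_2\cdots a_r-a_1\cdots a_{r-1}\qquad(r\geq2).\]
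Fix the number $s$ and the lengths of the maximal runs of $x$. The admissible
words with these runs span a copy of $A^{\otimes s}$. For such a word,
$\delta_1w=\sum_{i=1}^{k-1}\tau_i(w_i-w_{i+1})$. Since $w_i=w_{i+1}$ whenever
$a_i=a_{i+1}$, this sum telescopes along each run of letters $y,z$. Thus
$\delta_1$ acts on $A^{\otimes s}$ as the sum of the operators $\rho$ on the
$s$ factors. As $y=z$ at $t=1$, this proves (1).

Let $K\subset A$ be spanned by the elements $a_1\cdots a_r-y^r$. Modulo
$\rho(A)$, the word $a_1\cdots a_r$ is congruent to $a_2\cdots a_ry$, and
hence to $y^r$. Since $\rho(y^r)=0$, we get $K\subset\rho(A)=\rho(K)$.

The element $w-w^\circ$ is a sum of tensors with one factor in $K$. Write such
a tensor as $v_0\otimes v'$, where $v_0\in K$ and $v'$ collects the other
factors. Choose $v_j\in K$ with $\rho(v_j)=v_{j-1}$ for $j\geq 1$. Then
\[\delta_1\sum_{j\geq0}(-1)^jv_{j+1}\otimes\delta_1^jv'=v_0\otimes v',\]
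and the sum is finite. Taking the homogeneous part of weight $k+1$ gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove \eqref{eq:goal} by induction on $d$. Let $w$ be an admissible word of
weight $k$ and depth $d$. We first find a combination $W$ of admissible words
of weight $k$ and depth $n$ such that
\begin{equation}\label{eq:match}
I(\delta_1w)=I(\delta_1W).
\end{equation}
If $d=1$, take $W=0$. If $d\geq 2$, then
$d-1\leq n-1\leq\lceil(k-1)/3\rceil$. By Lemma \ref{lem:delta} (1) and the
induction hypothesis,
\[I(\delta_1w)=\sum_jc_jI(v_j)\]
with $c_j\in\Q$ and admissible words $v_j$ of weight $k-1$ and depth $n-1$.
Setting $t=1$ shows that the constant $\sum_jc_jI(v_j^\circ)$ is zero. So
$I(\delta_1w)=\sum_jc_jI(v_j-v_j^\circ)$, and Lemma \ref{lem:delta} (2)
provides $W$.

By \eqref{eq:match} and Lemma \ref{lem:structure}, the function $I(w-W)$ is a
combination of the products treated in Lemma \ref{lem:products}. Hence
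$I(w)=I(W)+I(w-W)$ lies in $\cL_{k,n}$. This proves \eqref{eq:goal}, and with
it the theorem.
\end{proof}

\end{document}
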